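\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
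\title{Kazhdan--Lusztig cells minimise discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be the Hecke algebra of a finite Coxeter group, with arbitrary
positive weights. We prove that Lusztig's $\ba$-function gives lower bounds for
the number of zeros of the Gram determinants of \emph{every} cellular structure
on $\cH$. All the bounds are attained exactly when the cellular basis can be
chosen to consist of constant linear combinations of Kazhdan--Lusztig elements,
and the cell modules are then unique. This characterises Geck's cellular
structure. The proof rests on a formula for the discriminant of a left ideal,
which also characterises the ideals spanned by Kazhdan--Lusztig elements. We
use neither positivity of Kazhdan--Lusztig polynomials nor Lusztig's
conjectures.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
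\section{Introduction} \label{sec:intro}

Let $\cH$ be the Iwahori--Hecke algebra of a finite Coxeter group $W$ with a
weight function $L$. Geck \cite{Ge07}, \cite{Ge09} showed that $\cH$ is
cellular in the sense of Graham and Lehrer \cite{GrLe}, provided that bad
primes are inverted and that Lusztig's conjectures {\bf (P1)}--{\bf (P15)} in
\cite[14.2]{Lusztig03} hold, as they do for equal parameters. This gives a
theory of Specht modules in all types. But it is not the only such theory. In
type $B_n$ there are also the structure of Dipper, James and Murphy \cite{DJM3}
and the large family constructed by Bowman \cite{Bow}. Comparisons have been
made one construction at a time: with Murphy's basis in \cite{Ge06}, with the
Dipper--James--Murphy modules in \cite{GIP}, and with standard modules of
rational Cherednik algebras in \cite{CGG}.

In this paper we compare Geck's structure with all cellular structures at once.
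We work over $A=F[v,v^{-1}]$, where $F\subseteq\R$ is a splitting field for
$W$. By a cell datum we always mean one whose anti-involution is
$T_w\mapsto T_{w^{-1}}$. Its cell modules are then indexed by the irreducible
representations $E^\lambda$ of $W$. Let $d_\lambda=\dim E^\lambda$, let
$\ba_\lambda$ be Lusztig's $\ba$-invariant, and let $g_\lambda$ be the number
of zeros in $\C^\times$, counted with multiplicity, of the Gram determinant of
the cell module indexed by $\lambda$. Call an element of $\cH$ \emph{constant}
if it is an $F$-linear combination of the Kazhdan--Lusztig elements
$c_w^\dagger$.

\begin{theorem} \label{thmA}
Let $W$ be a finite Coxeter group and $L$ a positive weight function. Let
$(\Lambda,M,C,*)$ be any cell datum for $\cH$.
\begin{itemize}
\item[(a)] For every downward closed subset $X\subseteq\Lambda$, we have
\[ \sum_{\lambda\in X} d_\lambda\, g_\lambda\;\geq\;
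2\sum_{\lambda\in X} d_\lambda^2\,\ba_\lambda,\]
with equality for $X=\Lambda$.
\item[(b)] We have $g_\lambda=2d_\lambda\ba_\lambda$ for all $\lambda$ if and
only if there is a cellular basis of constant elements with the same cell
ideals. In this case we call the datum \emph{extremal}.
\item[(c)] Any two extremal cell data have isomorphic cell modules, and their
bilinear forms agree up to units of $A$.
\end{itemize}
\end{theorem}

Geck's cellular basis consists of constant elements. So, whenever
{\bf (P1)}--{\bf (P15)} hold, his Specht modules are characterised by a
numerical condition in which the Kazhdan--Lusztig basis does not appear.

Theorem~\ref{thmA} is deduced from a result about arbitrary left ideals
(Theorem~\ref{thmB}). The number of congruences between a left ideal and its
orthogonal complement is bounded below by a quantity read off from its
character, and equality holds exactly for the ideals spanned by constant
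elements. Over $\Z$, one further condition singles out the ideals which define
the left preorder on $W$ (Corollary~\ref{corZ}).

The limits of these results should be stated plainly. They establish no new
case of {\bf (P1)}--{\bf (P15)}, and they do not produce an extremal datum
where none was known. They characterise Geck's structure and fall short of
extending his existence theorem.

Several ingredients are standard. Lemma~\ref{lemtwist} is the Coxeter case of a
property of the symmetrising trace used by Brou\'e, Malle and Michel
\cite{BMM}. Comparing lattices at $v=0$ and $v=\infty$ is the idea behind
Kashiwara's global bases \cite{Kas}. Arguments with leading terms at $v=0$ are
used systematically in \cite{Ge09}. Lemma~\ref{lemred} is a form of the usual
reduction of lattices over a polynomial ring.

Section~2 contains the discriminant formula. Theorem~\ref{thmA} is proved in
Section~3. In Section~4 we draw some consequences and look at type $B_n$.

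%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discriminants of left ideals} \label{sec2}

Our general references are \cite{GePf} and \cite{Lusztig03}. Let $(W,S)$ be a
finite Coxeter system with longest element $w_0$, and let $L\colon W\to\Z$ be a
weight function with $L(s)>0$ for $s\in S$. In this section $F$ is any subfield
of $\R$. Put $A=F[v,v^{-1}]$ and $K=F(v)$. The algebra $\cH$ has an $A$-basis
$\{T_w\mid w\in W\}$, with $T_xT_y=T_{xy}$ if $l(xy)=l(x)+l(y)$, and
\[ (T_s-v^{L(s)})(T_s+v^{-L(s)})=0\qquad (s\in S).\]
We write $\cH_K=K\otimes_A\cH$.

For $0\neq f\in K$, let $\val f$ be the order of vanishing of $f$ at $v=0$, and
let $\deg f$ be the order of its pole at $v=\infty$. The \emph{width}
$\wid f=\deg f-\val f$ satisfies $\wid(ff')=\wid f+\wid f'$. For $f\in A$, it
is the number of zeros of $f$ in $\C^\times$.

\subsection{The trace form and the Kazhdan--Lusztig basis} \label{sub21}

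Let $\tau\colon\cH\to A$ be the trace given by $\tau(T_w)=\delta_{w,1}$, and
let $*$ be the $A$-linear anti-involution given by $T_w^*=T_{w^{-1}}$. The
basis $\{T_w\}$ is orthonormal for the symmetric bilinear form
\[ \langle h,h'\rangle=\tau(h^*h').\]
So $\langle h,h\rangle$ is a sum of squares. For $0\neq h\in\cH_K$, it is
non-zero, and its leading coefficients at $v=0$ and at $v=\infty$ are positive.

The bar involution is the $F$-algebra involution given by $\bar v=v^{-1}$ and
$\overline{T_w}=T_{w^{-1}}^{-1}$. It commutes with $*$. As in \cite{Ge07}, we
use the Kazhdan--Lusztig basis $\{c_w^\dagger\}$; see
\cite[3.5, 5.2]{Lusztig03}. Its elements are bar-invariant, they satisfy
$(c_w^\dagger)^*=c_{w^{-1}}^\dagger$, and
\[ c_w^\dagger\in(-1)^{l(w)}T_w+\sum_{y<w}v\Z[v]\,T_y.\]
In particular,
\begin{equation} \label{almost}
\langle c_x^\dagger,c_y^\dagger\rangle\in\delta_{x,y}+v\Z[v]
\qquad\mbox{for all $x,y\in W$}.
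\end{equation}
A $K$-subspace of $\cH_K$ is called \emph{constant} if it is spanned by
constant elements.

\subsection{The full twist} \label{sub22}

Write $\Irr(W)=\{E^\lambda\mid\lambda\in\Lambda\}$. The algebra
$\R(v)\otimes_A\cH$ is split semisimple. Its irreducible representations
$E^\lambda_v$ are labelled so that their characters specialise at $v=1$ to
those of the $E^\lambda$; see \cite[8.1.7, 9.3.5]{GePf}. For a reflection $t$
conjugate to $s\in S$, put $L_t=L(s)$, and define
\[ \sigma_\lambda=-\frac{1}{d_\lambda}\sum_{t}L_t\,
\operatorname{trace}(t,E^\lambda),\]
where $t$ runs over all reflections. The element $z=T_{w_0}^2$ is central, and
it acts on $E_v^\lambda$ as the scalar $v^{-2\sigma_\lambda}$; see
\cite[9.2.2]{GePf}. Note that $\bar z=z^{-1}$.

\begin{lemma} \label{lemtwist}
For $h,h'\in\cH_K$, we have $\overline{\tau(h)}=\tau(z\bar h)$ and
$\overline{\langle h,h'\rangle}=\langle\bar h,z\bar h'\rangle$.
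\end{lemma}

\begin{proof}
Both sides of the first identity are semilinear in $h$, so we may take $h=T_w$.
Since $T_{w_0}=T_{w^{-1}}T_{ww_0}$, we get
\[\tau\bigl(\overline{T_w}\,z\bigr)=\tau(T_{ww_0}T_{w_0})=\delta_{w,1}.\]
The second identity is the first one applied to $h^*h'$.
\end{proof}

\subsection{Heights and discriminants} \label{sub23}

Let $\cI$ be a left ideal of $\cH_K$, of dimension $r$. If $E_v^\lambda$ has
multiplicity $n_\lambda$ in $\R(v)\otimes_K\cI$, we put
\[ \sigma(\cI)=\sum_{\lambda}n_\lambda d_\lambda\sigma_\lambda,
\qquad\mbox{so that}\qquad \det(z,\cI)=v^{-2\sigma(\cI)}.\]
Since $A$ is a principal ideal domain, $\cI\cap\cH$ is a direct summand of the
$A$-module $\cH$. Choose a basis $m_1,\ldots,m_r$ of it, and define
\[ \disc(\cI)=\det\bigl(\langle m_i,m_j\rangle\bigr)\in A.\]
This is non-zero, and well defined up to the square of a unit.

The orthogonal complement $\cI^\perp$ is again a left ideal. As the form is
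unimodular, it identifies $\cH/(\cI^\perp\cap\cH)$ with the dual of
$\cI\cap\cH$. Hence
\begin{equation} \label{congr}
\wid\disc(\cI)=\dim_F\;\cH\big/\bigl((\cI\cap\cH)\oplus
(\cI^\perp\cap\cH)\bigr).
\end{equation}
Thus the width of the discriminant counts the congruences between $\cI$ and
$\cI^\perp$.

Fix a total order on $W$. For an $r$-element subset $Y\subseteq W$, let $c_Y$
be the exterior product of the $c_w^\dagger$ with $w\in Y$. Write
\[ m_1\wedge\cdots\wedge m_r=\sum_Yp_Y\,c_Y\qquad(p_Y\in A).\]
The Pl\"ucker coordinates $p_Y$ have no common factor. We define the
\emph{height} of $\cI$ by
\[ \hgt(\cI)=\max_Y\deg p_Y-\min_Y\val p_Y,\]
where only the non-zero $p_Y$ are considered. Clearly $\hgt(\cI)\geq0$.
Equality holds if and only if the $p_Y$ are proportional to elements of $F$,
that is, if and only if $\cI$ is constant.

\begin{theorem} \label{thmB}
For every left ideal $\cI$ of $\cH_K$, we have
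\[ \wid\disc(\cI)=2\sigma(\cI)+2\hgt(\cI).\]
In particular, $\wid\disc(\cI)\geq2\sigma(\cI)$, with equality if and only if
$\cI$ is constant.
\end{theorem}

\begin{proof}
Let $\alpha=\min\val p_Y$ and $\beta=\max\deg p_Y$. For the form induced on the
$r$-th exterior power of $\cH$, we have
\[ \disc(\cI)=\sum_{Y,Y'}p_Y\,p_{Y'}\,\langle c_Y,c_{Y'}\rangle.\]
By \eqref{almost}, $\langle c_Y,c_{Y'}\rangle\in\delta_{Y,Y'}+v\Z[v]$. Denoting
by $p_{Y,\alpha}$ the coefficient of $v^\alpha$ in $p_Y$, we obtain
\begin{equation} \label{lowest}
\disc(\cI)=\Bigl(\sum_Yp_{Y,\alpha}^2\Bigr)v^{2\alpha}+
\mbox{higher powers of $v$}.
\end{equation}
Since $F\subseteq\R$, this shows that $\val\disc(\cI)=2\alpha$.

Now consider the left ideal $\bar\cI$, with the basis
$\bar m_1,\ldots,\bar m_r$ of $\bar\cI\cap\cH$. Its Pl\"ucker coordinates are
the $\bar p_Y$, because each $c_w^\dagger$ is bar-invariant. So the previous
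paragraph gives $\val\disc(\bar\cI)=-2\beta$. As $\bar z=z^{-1}$, we have
\[ \det(z,\bar\cI)=\overline{\det(z^{-1},\cI)}=v^{-2\sigma(\cI)}.\]
By Lemma~\ref{lemtwist},
\[ \overline{\disc(\cI)}=\det\bigl(\langle\bar m_i,z\bar m_j\rangle\bigr)
=v^{-2\sigma(\cI)}\disc(\bar\cI).\]
Taking valuations yields $\deg\disc(\cI)=2\sigma(\cI)+2\beta$. It remains to
subtract $\val\disc(\cI)=2\alpha$.
\end{proof}

Suppose that $F=\Q$. We can then rescale the basis so that the $p_Y$ lie in
$\Z[v,v^{-1}]$ and have no common factor in that ring. This determines them up
to a common factor $\pm v^k$. The resulting discriminant
$\disc_\Z(\cI)\in\Z[v,v^{-1}]$ is well defined up to a power of $v^2$. The same
normalisation is obtained if the Pl\"ucker coordinates are taken with respect
to $\{T_w\}$. So $\disc_\Z(\cI)$ is defined without the Kazhdan--Lusztig basis
or the bar involution.

\begin{corollary} \label{corZ}
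Let $F=\Q$, and let $\cI$ be a left ideal of $\cH_K$. The following are
equivalent.
\begin{itemize}
\item[(a)] $\cI$ is spanned by $\{c_w^\dagger\mid w\in Y\}$ for some subset
$Y\subseteq W$, which is then closed under the left preorder $\leq_{\cL}$.
\item[(b)] $\disc_\Z(\cI)$ has width $2\sigma(\cI)$, and its lowest coefficient
is $1$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thmB} and \eqref{lowest}, condition (b) says that
$p_Y=p_{Y,\alpha}v^\alpha$ for all $Y$, where the $p_{Y,\alpha}$ are integers
whose squares have sum $1$. This means that exactly one Pl\"ucker coordinate is
non-zero, which is (a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal cell data} \label{sec3}

From now on, $F\subseteq\R$ is a splitting field for $W$, so that $\cH_K$ is
split semisimple. Let $\chi_\lambda$ be the character of $E_v^\lambda$. Let
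$\pi_\lambda$ be the projection of $\cH_K$ onto the corresponding simple
component. These components are $*$-stable and pairwise orthogonal. We have
\[ \tau=\sum_{\lambda}\bc_\lambda^{-1}\chi_\lambda,\]
where the $\bc_\lambda$ are the Schur elements; see \cite[7.2.6]{GePf}. By
definition, $\val\bc_\lambda=-2\ba_\lambda$.

The irreducible character $h\mapsto\overline{\chi_\lambda(\bar h)}$ has the
same specialisation at $v=1$ as $\chi_\lambda$, so it equals $\chi_\lambda$.
Hence the bar involution commutes with $\pi_\lambda$. Applying
Lemma~\ref{lemtwist} to $\pi_\lambda(1)$, we find that
$\bar\bc_\lambda=v^{2\sigma_\lambda}\bc_\lambda$. Consequently,
\begin{equation} \label{schur}
\deg\bc_\lambda=2\ba_\lambda-2\sigma_\lambda\qquad\mbox{and}\qquad
\wid\bc_\lambda=4\ba_\lambda-2\sigma_\lambda.
\end{equation}

Now fix a cell datum for $\cH$ in the sense of \cite[Def.~1.1]{GrLe}, with
cellular basis $\{C^\lambda_{\fs,\ft}\}$. For a downward closed set $X$ of
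indices, let $\cH(X)$ be the two-sided ideal spanned by the
$C^\lambda_{\fs,\ft}$ with $\lambda\in X$. We recall some facts from
\cite[\S\S 2--3]{GrLe}. There are cell modules $W(\lambda)$, with $A$-bases
$\{C_\fs\}$ and symmetric bilinear forms $g^\lambda$. The layer
\[ N^\lambda=\cH({\leq}\lambda)/\cH({<}\lambda)\]
is identified with $W(\lambda)\otimes_AW(\lambda)$, in such a way that
$C_{\fs,\ft}^\lambda$ corresponds to $C_\fs\otimes C_\ft$. The element
$m\otimes m'$ acts on $W(\lambda)$ by $u\mapsto g^\lambda(m',u)\,m$. Moreover,
$C^\lambda_{\fs,\ft}$ acts as zero on $W(\mu)$ unless $\mu\leq\lambda$.

Since $\cH_K$ is semisimple, the modules $K\otimes_AW(\lambda)$ form a full set
of pairwise non-isomorphic irreducible modules. We label them so that
$K\otimes_AW(\lambda)\cong E^\lambda_v$. By a comparison of dimensions, the
ideal $\cI_X=K\cdot\cH(X)$ is the sum of the simple components of $\cH_K$
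indexed by $X$. Clearly, $\cI_X\cap\cH=\cH(X)$.

In particular, $\pi_\lambda$ induces an isomorphism from
$K\otimes_AN^\lambda$ onto the component indexed by $\lambda$. Computing the
trace of $(m'\otimes m)(u\otimes u')$ on $W(\lambda)$, we obtain
\begin{equation} \label{tensor}
\bigl\langle\pi_\lambda(m\otimes m'),\pi_\lambda(u\otimes u')\bigr\rangle
=\bc_\lambda^{-1}\,g^\lambda(m,u)\,g^\lambda(m',u').
\end{equation}
Let $G^\lambda$ be the Gram matrix of $g^\lambda$, so that
$g_\lambda=\wid\det G^\lambda$. We can now determine the excess in the
inequality of Theorem~\ref{thmA}(a).

\begin{proposition} \label{propht}
For every downward closed subset $X\subseteq\Lambda$, we have
\[ \sum_{\lambda\in X}d_\lambda\,(g_\lambda-2d_\lambda\ba_\lambda)
=\hgt(\cI_X).\]
\end{proposition}

\begin{proof}
The element $C^\lambda_{\fs,\ft}-\pi_\lambda(C^\lambda_{\fs,\ft})$ lies in the
$K$-span of $\cH({<}\lambda)$. So replacing each $C^\lambda_{\fs,\ft}$ by its
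projection is a unitriangular change of basis of $\cI_X$. By \eqref{tensor} and
the orthogonality of the components,
\[ \disc(\cI_X)=\prod_{\lambda\in X}
\det\bigl(\bc_\lambda^{-1}G^\lambda\otimes G^\lambda\bigr)
=\prod_{\lambda\in X}\bc_\lambda^{-d_\lambda^2}
(\det G^\lambda)^{2d_\lambda}.\]
Using \eqref{schur}, we deduce that
\[ \wid\disc(\cI_X)=2\sum_{\lambda\in X}d_\lambda^2\sigma_\lambda+
2\sum_{\lambda\in X}d_\lambda\,(g_\lambda-2d_\lambda\ba_\lambda).\]
The first term is $2\sigma(\cI_X)$. Now compare with Theorem~\ref{thmB}.
\end{proof}

To construct a constant cellular basis, we need the following lemma. Call a
symmetric $A$-valued bilinear form $g$ on a free $A$-module $V$ \emph{definite}
if $g(m,m)\neq0$ for $m\neq0$, and if neither the sign of the lowest
coefficient of $g(m,m)$ nor that of its highest coefficient depends on $m$.
Thus $g$ is positive or negative definite for each of two orderings of the
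field $K$. The Cauchy--Schwarz inequality for these orderings gives
\begin{equation} \label{CS}
\begin{aligned}
2\val g(m,m')&\geq\val g(m,m)+\val g(m',m'),\\
2\deg g(m,m')&\leq\deg g(m,m)+\deg g(m',m').
\end{aligned}
\end{equation}

\begin{lemma} \label{lemred}
Let $g$ be a definite form on a free $A$-module $V$ of finite rank. Then $V$
has a basis $m_1,\ldots,m_d$ such that
\[ \wid\det\bigl(g(m_i,m_j)\bigr)=\sum_i\wid g(m_i,m_i).\]
\end{lemma}

\begin{proof}
Choose a basis for which the right hand side is as small as possible, and let
$G$ be its Gram matrix. Put $e_i=\val g(m_i,m_i)$. Let $b_{ij}\in F$ be the
coefficient of $v^{(e_i+e_j)/2}$ in $g(m_i,m_j)$, where $b_{ij}=0$ if $e_i+e_j$
is odd. By \eqref{CS},
\[ \det G=\det(b_{ij})\,v^{e_1+\cdots+e_d}+\mbox{higher powers of $v$}.\]

Suppose that $\det(b_{ij})=0$. Then $(b_{ij})$ has a non-zero kernel vector
$(x_j)$ such that all the $e_j$ with $x_j\neq0$ have the same parity. Among the
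indices with $x_j\neq0$, choose one, say $i$, for which $\wid g(m_i,m_i)$ is
largest. Put
\[ m=\sum_{j}x_j\,v^{(e_i-e_j)/2}\,m_j.\]
Replacing $m_i$ by $m$ gives another basis of $V$. The coefficient of $v^{e_i}$
in $g(m,m)$ is $\sum_{j,k}x_jx_kb_{jk}=0$, and there are no lower terms. So
$\val g(m,m)>e_i$. On the other hand, \eqref{CS} and the choice of $i$ give
\[ \deg g(m,m)\leq e_i+\wid g(m_i,m_i).\]
Hence $\wid g(m,m)<\wid g(m_i,m_i)$, contrary to the choice of the basis.

Therefore $\val\det G=\sum_i\val g(m_i,m_i)$. The same argument, with $v$ and
$v^{-1}$ interchanged, shows that $\deg\det G=\sum_i\deg g(m_i,m_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (a) follows from Proposition~\ref{propht}, since heights are non-negative
and $\hgt(\cH_K)=0$. Applying that proposition to the sets $\{{\leq}\lambda\}$
and $\{{<}\lambda\}$, we also see that
\begin{equation} \label{equiv}
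g_\lambda=2d_\lambda\ba_\lambda\ \mbox{ for all $\lambda$}
\quad\Longleftrightarrow\quad
\cI_X\ \mbox{ is constant for all $X$},
\end{equation}
where $X$ runs over the downward closed sets. This proves the ``if'' part of
(b).

Now assume that the conditions in \eqref{equiv} hold. Fix $\lambda$, and write
$N=N^\lambda$, $g=g^\lambda$ and $\pi=\pi_\lambda$. Let $U'\subseteq U$ be the
$F$-spaces of constant elements in $\cH({<}\lambda)$ and in
$\cH({\leq}\lambda)$. Then $N=A\otimes_F(U/U')$. For $0\neq n\in K\otimes_AN$,
let $\val n$ be the least valuation, and $\deg n$ the largest degree, of the
non-zero coordinates of $n$ in a basis of $U/U'$. The rest of the proof has
three steps.

\medskip
{\em Step 1.} For non-zero $m,m'\in W(\lambda)$, we have
\begin{equation} \label{valdeg}
\begin{aligned}
2\val(m\otimes m')&=\val g(m,m)+\val g(m',m')+2\ba_\lambda,\\
2\deg(m\otimes m')&=\deg g(m,m)+\deg g(m',m')-2\ba_\lambda.
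\end{aligned}
\end{equation}

For $0\neq h\in\cH_K$, let $\val h$ be the least valuation of its coordinates
in the basis $\{c_w^\dagger\}$. By \eqref{almost}, we have
$\val\langle h,h\rangle=2\val h$. Since $U'$ and $U$ consist of constant
elements, $\val n$ is the largest value of $\val h$ as $h$ runs over the
representatives of $n$ in $K\otimes_FU$.

One such representative is $\pi(n)$. Any other has the form $h=\pi(n)+h'$ with
$h'$ orthogonal to $\pi(n)$. In the sum
\[ \langle h,h\rangle=\langle\pi(n),\pi(n)\rangle+\langle h',h'\rangle,\]
the lowest terms cannot cancel, so $\val h\leq\val\pi(n)$. Therefore
\[ 2\val n=\val\langle\pi(n),\pi(n)\rangle.\]

The bar involution acts on $K\otimes_AN$ through the coordinates, and it
commutes with $\pi$. We have $\deg n=-\val\bar n$. By Lemma~\ref{lemtwist},
\[ \overline{\langle\pi(n),\pi(n)\rangle}=
v^{-2\sigma_\lambda}\langle\pi(\bar n),\pi(\bar n)\rangle.\]
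It follows that
\[ 2\deg n=\deg\langle\pi(n),\pi(n)\rangle-2\sigma_\lambda.\]
Taking $n=m\otimes m'$ and using \eqref{tensor} and \eqref{schur}, we obtain
\eqref{valdeg}.

\medskip
{\em Step 2.} There is a constant cellular basis with the same cell ideals.

By \eqref{tensor}, the product $\bc_\lambda^{-1}g(m,m)g(m',m')$ has positive
leading coefficients at $0$ and at $\infty$, for all non-zero $m,m'$. So $g$ is
definite. A non-zero element $n\in N$ satisfies $\deg n\geq\val n$. Hence
\eqref{valdeg}, with $m'=m$, shows that
\[ \wid g(m,m)\geq2\ba_\lambda\qquad\mbox{for all $0\neq m\in W(\lambda)$}.\]
Let $\{m_\fs\}$ be a basis of $W(\lambda)$ as in Lemma~\ref{lemred}. The
$d_\lambda$ numbers $\wid g(m_\fs,m_\fs)$ have sum
$g_\lambda=2d_\lambda\ba_\lambda$, so each of them equals $2\ba_\lambda$.

Put $e_\fs=\val g(m_\fs,m_\fs)$. By \eqref{valdeg},
\[ \val(m_\fs\otimes m_\ft)=\deg(m_\fs\otimes m_\ft)
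=\tfrac12(e_\fs+e_\ft)+\ba_\lambda.\]
In particular, all the $e_\fs$ have the same parity. Multiplying the $m_\fs$ by
powers of $v$, we may assume that they are all equal to some $e$. Then the
elements $v^{-e-\ba_\lambda}\,m_\fs\otimes m_\ft$ lie in $U/U'$, and they form
an $A$-basis of $N$.

Since $*$ preserves $U$ and $U'$ and has order at most two, there is a
$*$-stable complement of $U'$ in $U$. Let $\tilde C^\lambda_{\fs,\ft}$ be the
lift of $v^{-e-\ba_\lambda}\,m_\fs\otimes m_\ft$ to this complement. The map
induced by $*$ on $N$ interchanges the tensor factors, so
$(\tilde C^\lambda_{\fs,\ft})^*=\tilde C^\lambda_{\ft,\fs}$. Modulo
$\cH({<}\lambda)$, left multiplication acts on the first tensor factor only,
which is the multiplication rule required of a cellular basis. Carrying this
out for each $\lambda$ completes the proof of (b).

\medskip
{\em Step 3.} Finally, we prove (c).

Consider two extremal data, with partial orders $\leq_1$ and $\leq_2$. For any
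subset $X\subseteq\Lambda$, let $\cI_X$ be the sum of the corresponding simple
components, and let $U_X$ be the space of constant elements in $\cI_X$. Put
\[ X_i=\{\mu\mid\mu\leq_i\lambda\}\quad(i=1,2)\qquad\mbox{and}\qquad
X_0=X_1\cap X_2.\]
An intersection of constant subspaces is constant. So $\cI_{X_i}$ and
$\cI_{X_i\setminus\{\lambda\}}$ are constant for $i=0,1,2$. For $i=1,2$, the
natural map
\begin{equation} \label{compare}
U_{X_0}/U_{X_0\setminus\{\lambda\}}\longrightarrow
U_{X_i}/U_{X_i\setminus\{\lambda\}}
\end{equation}
is injective, and both sides have dimension $d_\lambda^2$. Hence it is
bijective. It follows that the $\lambda$-layers of the two data have the same
image $N$ in $\operatorname{End}_K(E^\lambda_v)$.

Regard the two cell modules $W_1(\lambda)$ and $W_2(\lambda)$ as $A$-lattices
in $E_v^\lambda$, and extend their forms $g_1^\lambda$ and $g_2^\lambda$ to
$E_v^\lambda$. Let $0\neq u\in E_v^\lambda$. Then
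\[ Nu=g_i^\lambda\bigl(W_i(\lambda),u\bigr)\cdot W_i(\lambda)\qquad(i=1,2),\]
and the first factor on the right is a non-zero principal fractional ideal of
$A$. So the two lattices are proportional, and we may identify them. The two
invariant forms are proportional by Schur's Lemma. The displayed formula shows
that their ratio is a unit of $A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and applications} \label{sec4}

We begin with the promised characterisation of Geck's Specht modules.

\begin{corollary} \label{corGeck}
Let $W$ be a finite Weyl group, and assume that {\bf (P1)}--{\bf (P15)} hold
for $(W,L)$. Consider any cell datum for $\cH$ such that either
$g_\lambda\leq2d_\lambda\ba_\lambda$ for all $\lambda$, or
$g_\lambda\geq2d_\lambda\ba_\lambda$ for all $\lambda$. Then its cell modules
are isomorphic to those constructed in \cite{Ge07}, with the same forms up to
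units. Consequently, after any specialisation of $A$ to a field, it labels the
irreducible modules by the same canonical basic set.
\end{corollary}

\begin{proof}
By the equality for $X=\Lambda$ in Theorem~\ref{thmA}(a), the given datum is
extremal. By \cite[Theorem~3.1]{Ge07}, the elements of Geck's cellular basis
are integral linear combinations of the $c_w^\dagger$. So his datum is extremal
too, and Theorem~\ref{thmA}(c) applies. The irreducible modules of a
specialisation are the non-zero quotients of the cell modules by the radicals
of their forms; see \cite[Theorem~3.4]{GrLe} and \cite[Example~4.4]{Ge07}.
\end{proof}

The partial order in a cell datum can always be refined. For extremal data
there is a best possible choice.

\begin{corollary} \label{cororder}
Suppose that $\cH$ has an extremal cell datum. Then there is a unique partial
order on $\Irr(W)$ which belongs to an extremal cell datum and is refined by
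the order of every extremal cell datum.
\end{corollary}

\begin{proof}
There are only finitely many partial orders on $\Lambda$. So it suffices to
show that, if $\leq_1$ and $\leq_2$ belong to extremal data, then so does their
intersection. Take a constant cellular basis for $\leq_1$. By the bijection
\eqref{compare}, the images of its elements in the $\lambda$-layer have lifts
in a $*$-stable complement of $U_{X_0\setminus\{\lambda\}}$ in $U_{X_0}$. After
extending scalars to $A$, the map \eqref{compare} is an isomorphism of
bimodules which commutes with $*$. Hence these lifts form a constant cellular
basis for the intersection of the two orders.
\end{proof}

\begin{example} \label{expjantzen}
For $\zeta\in\C^\times$, let $W_\zeta(\lambda)^i$ ($i\geq1$) be the terms of
the Jantzen filtration of the cell module at $v=\zeta$. The order of vanishing
of $\det G^\lambda$ at $\zeta$ is the sum of their dimensions. So, for an
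extremal datum,
\[ \ba_\lambda=\frac{1}{2d_\lambda}\sum_{\zeta\in\C^\times}\sum_{i\geq1}
\dim W_\zeta(\lambda)^i.\]
For an arbitrary datum, the right hand side defines a function on $\Lambda$. By
Theorem~\ref{thmA}(a), this function majorises Lusztig's $\ba$-function along
the order of the datum, with the weights $d_\lambda^2$.
\end{example}

\begin{example} \label{expb2}
The second condition in Corollary~\ref{corZ}(b) cannot be omitted. Let $W$ be
of type $B_2$, with $L(s_1)=L(s_2)=1$. By \cite[Example~4.3]{Ge07}, the
elements
\[ c_{w_0}^\dagger\qquad\mbox{and}\qquad
c_{s_2}^\dagger-c_{s_2s_1s_2}^\dagger\]
span a two-sided ideal $\cI$. It affords the sign representation, for which
$\sigma_\lambda=4$, and one further representation of dimension one, for which
$\sigma_\lambda=0$. Since $\cI$ is constant, $\disc_\Z(\cI)$ has the least
possible width, namely $8$. By \eqref{lowest}, its lowest coefficient is $2$,
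which is the bad prime for $W$.
\end{example}

\begin{example} \label{expbn}
Let $W$ be of type $B_n$, with generators $s_0,s_1,\ldots,s_{n-1}$, where
$L(s_0)=b$ and $L(s_i)=a$ for $i\geq1$. Consider the Dipper--James--Murphy
datum \cite{DJM3}, in the formulation of \cite{DJMa}. We use the generators
$T_{s_0}$ and $-v^{-a}T_{s_i}$ ($i\geq1$), and the parameters
\[ q=v^{-2a},\qquad Q_1=-v^{-b},\qquad Q_2=v^b.\]
With these choices the smallest cell ideal affords the sign representation, as
it does for Geck's datum.

The cell module indexed by $\lambda=((1^n),\varnothing)$ has rank one. On it,
$T_{s_0}$ acts as $-v^{-b}$, and $T_{s_i}$ acts as $v^a$ for $i\geq1$. The
corresponding cellular basis element is
\[ \prod_{i=0}^{n-1}\bigl(T_{s_i}\cdots T_{s_1}T_{s_0}T_{s_1}\cdots
T_{s_i}-v^b\bigr).\]
The Gram determinant is the scalar by which this element acts, namely
$\prod_{i=0}^{n-1}(-v^{2ia-b}-v^b)$. Hence
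\[ g_\lambda=2\sum_{i=0}^{n-1}|b-ia|.\]
The Schur element is a specialisation of the two-variable Poincar\'e polynomial
of $W$:
\[ \bc_\lambda=\prod_{i=0}^{n-1}(1+v^{2ia-2b})(1+v^{2a}+\cdots+v^{2ia}).\]
So $\ba_\lambda=\sum_{i=0}^{n-1}\max(b-ia,0)$, and we obtain
\[ g_\lambda-2\ba_\lambda=2\sum_{i=0}^{n-1}\max(ia-b,0).\]
This is positive exactly when $b<(n-1)a$. Throughout that range, therefore,
some cell ideal of the Dipper--James--Murphy datum is not spanned by constant
combinations of the $c_w^\dagger$. This complements the comparison for
$b>(n-1)a$ in \cite{GIP}, and it explains the threshold which appears in
\cite[Example~4.5]{Ge07}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
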